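\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Db}{\mathrm{D}^{b}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

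\title{Derived equivalences and rationally connected fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the behaviour of the maximal rationally connected fibration of a complex projective manifold under derived equivalence. We prove that the dimension of its base is a derived invariant of threefolds. In particular, a Fourier--Mukai partner of a rationally connected threefold is rationally connected. In arbitrary dimension, we reach the same conclusion when the fibration determined by the support of the kernel has abelian fibres. Such equivalences also preserve the algebra of holomorphic covariant tensors, the canonical ring of the rational quotient, and the property of being special in the sense of Campana.
\end{abstract}

\section{Introduction}

This paper is concerned with what the derived category $\Db(X)$ of a complex projective manifold $X$ knows about the rational curves through a general point of $X$. Let $X\dashrightarrow R_X$ be the maximal rationally connected fibration, and put $r(X)=\dim R_X$. Thus $X$ is rationally connected if and only if $r(X)=0$.

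\begin{question}\label{q:main}
Does $\Db(X)\simeq\Db(Y)$ imply $r(X)=r(Y)$? In particular, is rational connectedness a derived invariant?
\end{question}

We give a positive answer for threefolds, and for a class of equivalences in every dimension. We do not settle the question in general. The cases left open in dimension four are listed in Remark~\ref{rem:four}.

\subsection{Threefolds}

The dimension and the canonical and anticanonical rings are derived invariants, by results of Orlov and Kawamata; see \cite{Kaw02} and \cite[Chapters 4 and 6]{Huy06}. The same holds for $h^{1,0}$ by Popa--Schnell \cite{PS11}, and for $h^{2,0}$ by recent work of Abuaf \cite{Abu26}. For surfaces, these invariants answer Question~\ref{q:main} through Castelnuovo's criterion. From dimension three on they no longer do. Indeed, a conic bundle over an Enriques or a Dolgachev surface has neither pluricanonical forms nor holomorphic forms of positive degree, and yet it is not rationally connected. Our first result, proved in Section~\ref{s:three}, is the following.

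\begin{theorem}\label{thm:three}
Let $X$ and $Y$ be derived equivalent smooth complex projective threefolds. Then $r(X)=r(Y)$. In particular, $X$ is rationally connected if and only if $Y$ is.
\end{theorem}

\subsection{Equivalences of abelian type}

Let $\Phi\colon\Db(X)\to\Db(Y)$ be an equivalence. The supports of the objects $\Phi^{-1}(\cO_y)$, $y\in Y$, generate an equivalence relation on $X$. Its general classes are the fibres of an almost holomorphic map $X\dashrightarrow S$, and they have numerically trivial canonical bundle (Proposition~\ref{prop:fibration}). The idea of cutting an equivalence into equivalences between fibres goes back to Bridgeland--Maciocia \cite{BM01}, Kawamata \cite{Kaw02} and Toda \cite{Tod06}; see also \cite{CL22,LO}.

\begin{definition}
We say that $\Phi$ is \emph{of abelian type} if the general fibre of $X\dashrightarrow S$ is an abelian variety, possibly a point.
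\end{definition}

Our second result, proved in Section~\ref{s:abelian}, has no restriction on the dimension.

\begin{theorem}\label{thm:abelian}
Let $X$ and $Y$ be complex projective manifolds related by a derived equivalence of abelian type. Then:
\begin{enumerate}
\item There is an isomorphism of graded algebras
\[
\bigoplus_{m\ge0}H^0\big(X,(\Omega^1_X)^{\otimes m}\big)\cong\bigoplus_{m\ge0}H^0\big(Y,(\Omega^1_Y)^{\otimes m}\big),
\]
compatible with the permutations of the tensor factors.
\item For every $p$, the pseudoeffective saturated invertible subsheaves of $\Omega^p_X$ are in bijection with those of $\Omega^p_Y$, and corresponding subsheaves have isomorphic section rings.
\item We have $r(X)=r(Y)$, and $R_X$ and $R_Y$ have isomorphic canonical rings.
\item The manifold $X$ is special if and only if $Y$ is.
\end{enumerate}
\end{theorem}

The quotients $R_X$ and $R_Y$ need not be birational, as one sees by taking $A\times\PP^1$ and $\widehat A\times\PP^1$ for an abelian variety $A$. The hypothesis can often be checked on $X$ alone.

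\begin{corollary}\label{cor:iitaka}
Suppose that, for some $m\in\mathbb{Z}$, the linear system $|mK_X|$ is nonempty, and that the components of a general fibre of the associated rational map are curves or have maximal Albanese dimension. Then the conclusions of Theorem~\ref{thm:abelian} hold for every Fourier--Mukai partner $Y$ of $X$. This applies in particular if $\kappa(X,-K_X)\ge\dim X-1$.
\end{corollary}

\subsection{Local indices and splittings}

For an equivalence of abelian type, the generic fibres of $X$ and $Y$ over $S$ are torsors under isogenous abelian varieties. Derived equivalent torsors need not dominate each other, since one of them may have a rational point while the other has none \cite{AAFH}. So there is no evident way of transporting rational curves, and we transport differential forms instead. The main point is that the order of a tensor along a degenerate fibre depends only on the isogeny class of the abelian variety and on the local fields over which the torsor acquires a point (Proposition~\ref{prop:order}). The latter are controlled by the derived category, thanks to a theorem of Esnault--Levine--Wittenberg \cite{ELW}.

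For threefolds, it remains to deal with pencils of surfaces. There the same local invariants allow us to transfer the vanishing of the first Chern class of the foliation by fibres. The splitting theorem for such foliations \cite{LPT18,DPPT} then produces the form we need.

\section{Conventions and preliminary results}

\subsection{Conventions}

Manifolds are connected and defined over $\CC$, and equivalences are exact and $\CC$-linear. If $\tau$ is a nonzero rational section of $(\Omega^1_X)^{\otimes m}$, we write $\ord_D\tau$ for its order along a prime divisor $D$, and $\divi\tau=\sum_D(\ord_D\tau)D$. The saturated invertible subsheaf spanned by $\tau$ is isomorphic to $\cO_X(\divi\tau)$.

Let $f\colon X\to S$ be a surjective morphism of projective manifolds. If a prime divisor $D\subset X$ maps onto a prime divisor $\Gamma\subset S$, we denote by $m_D$ its multiplicity in $f^*\Gamma$. A divisor is \emph{vertical} if none of its components dominates $S$.

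\subsection{The rational quotient}

We take $R_X$ to be smooth and projective. It is not uniruled \cite{GHS}, so its canonical bundle is pseudoeffective \cite{BDPP}. The following consequence is well known.

\begin{lemma}\label{lem:mrc}
The number $r=r(X)$ is the largest integer $p$ such that $\Omega^p_X$ contains a pseudoeffective invertible subsheaf. There is only one saturated such subsheaf of $\Omega^r_X$, and its section ring is the canonical ring of $R_X$.
\end{lemma}

\begin{proof}
Let $\varphi\colon X\dashrightarrow R_X$ be the fibration. The saturation $\cL_0$ of $\varphi^*\omega_{R_X}$ in $\Omega_X^r$ is pseudoeffective. Let $\cL\subset\Omega^p_X$ be any pseudoeffective invertible subsheaf, and let $C$ be a general very free rational curve in a general fibre of $\varphi$. Then $\deg\cL|_C\ge0$, whereas the quotient of $\Omega^p_X|_C$ by $\varphi^*\Omega^p_{R_X}|_C$ is an iterated extension of line bundles of negative degree. Hence $\cL$ is generically contained in $\varphi^*\Omega^p_{R_X}$. This gives the bound and the uniqueness.

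A section of $\cL_0^{\otimes m}$ is the pullback of a rational pluricanonical form on $R_X$. After resolving $\varphi$, every prime divisor of $R_X$ is dominated by a divisor of multiplicity one \cite{GHS}. Therefore this form is regular.
\end{proof}

Recall also that $X$ is \emph{special} if and only if there is no $p>0$ for which $\Omega^p_X$ has a saturated invertible subsheaf of Kodaira dimension $p$ \cite{Cam04}.

\subsection{Vertical divisors}

\begin{lemma}\label{lem:vertical}
Let $f\colon X\to S$ be a surjective morphism of projective manifolds with connected fibres, and let $E=\sum e_DD$ be a vertical divisor. Put
\[
\Delta=\sum_\Gamma\Big(\min_{f(D)=\Gamma}\frac{e_D}{m_D}\Big)\Gamma,
\]
the minimum being taken over all prime divisors mapping onto $\Gamma$. If $E$ is pseudoeffective, then so is $\Delta$.
\end{lemma}

\begin{proof}
Set $E'=E-f^*\Delta$, and let $\theta$ be a smooth form representing $c_1(\Delta)$. A closed positive current in $c_1(E)$ can be written as $[E']+f^*\theta+dd^cu$, where $u$ is $f^*\theta$-plurisubharmonic off the support of $E'$. Over a dense Zariski open subset of $S$, the function $u$ is constant on the fibres, so it is the pullback of a $\theta$-plurisubharmonic function $v$.

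Over each prime divisor $\Gamma$, some $D$ does not occur in $E'$. Near a general point of $D$, the map $f$ is open and $u$ is bounded above. Hence $v$ is bounded above near a general point of $\Gamma$. It follows that $v$ extends as a $\theta$-plurisubharmonic function in codimension one, and therefore to all of $S$.
\end{proof}

\subsection{The local index}

The \emph{index} of a variety over a field is the greatest common divisor of the degrees of its closed points. Let $K$ be the fraction field of a henselian discrete valuation ring whose residue field is algebraically closed of characteristic zero, and let $V$ be a smooth projective $K$-variety. The index of $V$ is the greatest common divisor of the multiplicities in the special fibre of a regular proper model. By \cite{ELW}, it divides $\chi(V,\mathcal E)$ for every coherent sheaf $\mathcal E$.

\begin{lemma}\label{lem:index}
Smooth projective $K$-varieties which are derived equivalent over $K$ have the same index.
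\end{lemma}

\begin{proof}
The degree of a closed point is the Euler characteristic of its structure sheaf. Hence the index is the greatest common divisor of the values of the Euler pairing on $\Db(V)$.
\end{proof}

\subsection{Foliations}

Let $f\colon X\to S$ be a fibration onto a curve. The foliation $\cF$ defined by $f$ has canonical class
\begin{equation}\label{eq:KF}
K_\cF=K_X-f^*K_S-\sum_D(m_D-1)D,
\end{equation}
where $D$ runs over the components of the fibres. We will use the following three results, in which $X$ is a projective manifold.

\begin{theorem}[{\cite{CP19}}]\label{thm:CP}
If the canonical class of a foliation $\cF$ on $X$ is not pseudoeffective, then a general point of $X$ lies on a rational curve tangent to $\cF$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.6]{LPT18}, \cite[Section 3]{DPPT}}]\label{thm:split}
Let $\cF$ be a possibly singular foliation on $X$ with $K_\cF\equiv0$. If $\cF$ has a compact leaf in its regular locus, then $\cT_\cF$ is a direct summand of $\cT_X$.
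\end{theorem}

\begin{theorem}[{\cite{CH19,CCM21}}]\label{thm:nef}
If $-K_X$ is nef, then the maximal rationally connected fibration of $X$ is represented by a locally trivial fibration onto a projective manifold with zero first Chern class.
\end{theorem}

\section{The fibration defined by a kernel}

Let $\Phi\colon\Db(X)\to\Db(Y)$ be an equivalence between projective manifolds. Let $W\subset X\times Y$ be the support of its kernel, with projections $p\colon W\to X$ and $q\colon W\to Y$. We recall from \cite[Section 6.1]{Huy06} that $p$ and $q$ are surjective with connected fibres, that the kernel of $\Phi^{-1}$ has the same support, and that
\begin{equation}\label{eq:KW}
p^*K_X\cdot C=q^*K_Y\cdot C\qquad\text{for every curve }C\subset W.
\end{equation}

\begin{proposition}\label{prop:fibration}
There are dense open subsets $X^\circ\subset X$ and $Y^\circ\subset Y$, a smooth affine variety $S^\circ$, and smooth projective morphisms $f\colon X^\circ\to S^\circ$ and $g\colon Y^\circ\to S^\circ$ with connected fibres, having the following properties.
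\begin{enumerate}
\item The fibres of $f$ are classes of the equivalence relation generated by the subsets $p(q^{-1}(y))$, and similarly for $g$.
\item The fibres of $f$ and $g$ have numerically trivial canonical bundle.
\item The generic fibres $X_\eta$ and $Y_\eta$ are related by a Fourier--Mukai equivalence over $k=\CC(S^\circ)$.
\item If $S^\circ$ is a curve, then $f$ and $g$ extend to morphisms onto its smooth completion $S$, and there is a $\QQ$-divisor $H$ on $S$ with $K_X\equiv f^*H$ and $K_Y\equiv g^*H$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply the quotient theorem of Campana and Koll\'ar \cite[Theorem IV.4.16]{Kol96} to the proper family $W\to Y$ of connected subsets of $X$. It gives a proper morphism $f\colon X^\circ\to S^\circ$, defined on a dense open subset, whose fibres are equivalence classes. Since $X^\circ$ is a union of classes, the set $W^\circ=p^{-1}(X^\circ)$ equals $q^{-1}(Y^\circ)$ for an open subset $Y^\circ\subset Y$. The map $f\circ p$ is constant on the fibres of $q$, and $Y^\circ$ is normal. Hence $f\circ p=g\circ q$ for a morphism $g\colon Y^\circ\to S^\circ$. This morphism is proper, and its fibres $q(p^{-1}(f^{-1}(s)))$ are connected. They are classes of the corresponding relation on $Y$. Shrinking $S^\circ$, we obtain the first statement.

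For the second statement, call a closed subset of $X$ or $Y$ \emph{null} if the ambient canonical class has degree zero on all its curves. By \eqref{eq:KW}, the operations $V\mapsto q(p^{-1}V)$ and $V\mapsto p(q^{-1}V)$ take null subsets to null subsets. Let $\Sigma_N\subset X\times X$ be the closed set of pairs joined by a chain of $N$ subsets $p(q^{-1}(y))$. Then the fibres of $\Sigma_N\to X$ are null. The irreducible variety $X^\circ\times_{S^\circ}X^\circ$ is covered by the countably many $\Sigma_N$, so it lies in one of them. Thus the fibres of $f$ are null, and we conclude by adjunction. The same argument applies to $g$.

For the third statement, write $S^\circ=\Spec\Lambda$. Since $p^{-1}(X^\circ)=q^{-1}(Y^\circ)$, the kernels of $\Phi$ and $\Phi^{-1}$ restrict to mutually inverse kernels on $X^\circ\times Y^\circ$. They induce an equivalence between the dg categories of quasi-coherent complexes on $X^\circ$ and $Y^\circ$. We claim that it is $\Lambda$-linear; compare \cite{LO}.

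A $\Lambda$-linear structure on such a category amounts to a morphism of $E_2$-algebras from $\Lambda$ to its Hochschild complex \cite[Section 4.8.5]{Lur}. Here the Hochschild complex has no cohomology in negative degrees, so its connective cover is discrete. The morphism is therefore determined by the ring map $\Lambda\to HH^0$. Now the isomorphism $\cO(X^\circ)\cong\cO(Y^\circ)$ between the rings $HH^0$ sends a function $h$ to a function acting on $\Phi(\cO_x)$ by the scalar $h(x)$. Since $f\circ p=g\circ q$, it commutes with the two maps from $\Lambda$, and the claim follows. By \cite[Theorem 1.2]{BFN}, the equivalence has a kernel on $X^\circ\times_{S^\circ}Y^\circ$, which we restrict to the generic point of $S^\circ$.

Finally, suppose that $S^\circ$ is a curve. A point of indeterminacy of $X\dashrightarrow S$ would lie in the closure of every general fibre, so there is none. The morphism $X\to S$ is flat, and hence $X\times_SX$ is the closure of $X^\circ\times_{S^\circ}X^\circ$. It lies in some $\Sigma_N$, so all the fibres are null. The canonical bundle of the generic fibre is numerically trivial, hence torsion. Thus $K_X$ is $\QQ$-linearly equivalent to a vertical divisor, which is a combination of whole fibres by Zariski's lemma. The same holds on $Y$. The resulting $\QQ$-divisors on $S$ have equal degrees, by \eqref{eq:KW} applied to the closure of a curve in $W^\circ$ dominating $S^\circ$.
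\end{proof}

\section{Fibrations in abelian varieties}\label{s:abelian}

In this section we prove Theorem~\ref{thm:abelian}. We keep the notation of Proposition~\ref{prop:fibration} and assume that $\Phi$ is of abelian type. Then $X_\eta$ is a torsor under an abelian variety $A$ over $k$, of dimension $d$, say.

\subsection{Tensors along the generic fibre}

\begin{lemma}\label{lem:isogeny}
The variety $Y_\eta$ is a torsor under an abelian variety $B$ which is isogenous to $A$ over $k$.
\end{lemma}

\begin{proof}
Put $B=\Aut^0(Y_\eta)$. Rouquier's theorem \cite[Th\'eor\`eme 4.18]{Rou11} gives an isomorphism $A\times\widehat A\cong B\times\Pic^0(Y_\eta)$ over $\bar k$. It is determined by the kernel, so it is defined over $k$. In particular, $B$ is an abelian variety. It acts faithfully on $Y_\eta$, hence with finite stabilizers, and so $\dim B\le d$. We also have $\dim\Pic^0(Y_\eta)\le d$, because $K_{Y_\eta}\equiv0$. Both dimensions are therefore equal to $d$, and $Y_\eta$ is a $B$-torsor. Then $A^2$ is isogenous to $B^2$, and we conclude by Poincar\'e reducibility.
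\end{proof}

A torsor under an abelian variety has finite order. We may thus fix finite \'etale $k$-morphisms
\[
\mu\colon X_\eta\to A,\qquad\nu\colon Y_\eta\to A.
\]
Over a field in which its source has a point, each of them becomes an isogeny followed by a translation. For a smooth $k$-variety $V$, write
\[
T^m(V)=H^0\big(V,(\Omega^1_{V/\CC})^{\otimes m}\big).
\]
Note that the differentials are taken over $\CC$. Thus $T^m(X_\eta)$ consists of the rational tensors on $X$ which are regular along the generic fibre.

If $V$ is a torsor under an abelian variety, the sequence
\[
0\to\Omega^1_{k/\CC}\otimes_k\cO_V\to\Omega^1_{V/\CC}\to\Omega^1_{V/k}\to0
\]
shows that the tensor and exterior powers of $\Omega^1_{V/\CC}$ are \emph{unipotent}, that is, iterated extensions of $\cO_V$. In particular, their nonzero sections vanish nowhere.

\begin{lemma}\label{lem:transfer}
Let $V$ be a torsor under an abelian variety over $k$, and let $\lambda\colon V\to A$ be finite and \'etale. Then $\lambda^*\colon T^m(A)\to T^m(V)$ is bijective.
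\end{lemma}

\begin{proof}
We have $\lambda^*\Omega^1_{A/\CC}=\Omega^1_{V/\CC}$. Over $\bar k$, the sheaf $\lambda_*\cO_V$ is the direct sum of $\cO_A$ and of nontrivial torsion line bundles. The tensor product of such a line bundle with a unipotent bundle has no sections. The lemma follows from the projection formula.
\end{proof}

We obtain $k$-linear bijections $\nu^*(\mu^*)^{-1}\colon T^m(X_\eta)\to T^m(Y_\eta)$, which we denote by $\tau\mapsto\tau^Y$. They are compatible with products and with permutations of the factors.

\subsection{Orders along degenerate fibres}

By flattening \cite{RG71} and resolution of singularities, we can choose a smooth projective model $S$ of $k$, and smooth projective modifications $\tX\to X$ and $\tY\to Y$, with the following properties:
\begin{itemize}
\item the maps $f$ and $g$ extend to morphisms $\tX\to S$ and $\tY\to S$, with generic fibres $X_\eta$ and $Y_\eta$;
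\item a prime divisor of $\tX$ or $\tY$ whose image in $S$ has codimension at least two is exceptional over $X$ or $Y$, respectively.
\end{itemize}
For $0\ne\tau\in T^m(X_\eta)$ and a prime divisor $\Gamma\subset S$, set
\[
c_\Gamma(\tau)=\min_{f(D)=\Gamma}\frac{\ord_D\tau}{m_D},
\qquad
\Delta(\tau)=\sum_\Gamma c_\Gamma(\tau)\,\Gamma,
\]
where $D$ runs over prime divisors of $\tX$. We use the same notation on $\tY$.

\begin{proposition}\label{prop:order}
We have $\Delta(\tau)=\Delta(\tau^Y)$.
\end{proposition}

The proof consists in computing both sides on the N\'eron models of $A$, for which we refer to \cite{BLR}. Write $\tau=\mu^*\sigma$ with $\sigma\in T^m(A)$. Fix $\Gamma$, with local equation $t\in k$.

By an \emph{extension} of $\Gamma$, we mean a finite extension $k'/k$ together with a discrete valuation ring $O'$ of $k'$ dominating $\cO_{S,\Gamma}$. Let $e(O')$ be the ramification index. We say that $O'$ is \emph{soluble} for $X$ if $X_\eta$ has a point over the fraction field of the strict henselization of $O'$. Equivalently, $X_\eta$ acquires a point after a further finite extension which is unramified at a place above $O'$.

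\begin{lemma}\label{lem:soluble}
An extension is soluble for $X$ if and only if it is soluble for $Y$.
\end{lemma}

\begin{proof}
A torsor under an abelian variety has a rational point if and only if its index is one. Now apply Proposition~\ref{prop:fibration}(3) and Lemma~\ref{lem:index}.
\end{proof}

In residue characteristic zero, multiplication by a positive integer is \'etale on a N\'eron model. Consequently, every isogeny extends to an \'etale morphism of N\'eron models.

\begin{lemma}\label{lem:neron}
The pullback of $\sigma$ has the same order $o(O')$ along all the components of the special fibre of the N\'eron model of $A_{k'}$ over $O'$. If $X_\eta(k')\neq\emptyset$, then the pullback of $\tau$ has order $o(O')$ along all the components of the special fibre of the N\'eron model of $X_\eta\otimes k'$.
\end{lemma}

\begin{proof}
Let $N>0$ kill the group of components. By Lemma~\ref{lem:transfer}, we have $\sigma=[N]^*\sigma'$ for some $\sigma'\in T^m(A)$. The morphism $[N]$ is \'etale and sends every component into the identity component. Hence all the orders of $\sigma$ equal the order of $\sigma'$ along the identity component.

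For the second assertion, $\mu\otimes k'$ is an isogeny followed by a translation, so it extends to an \'etale morphism of N\'eron models.
\end{proof}

The numbers $o(O')$ and $e(O')$ do not change under unramified extensions. In view of Lemma~\ref{lem:soluble}, Proposition~\ref{prop:order} is a consequence of the next lemma and of its counterpart for $Y$, which has the same proof.

\begin{lemma}\label{lem:formula}
The number $c=c_\Gamma(\tau)$ is the minimum of $o(O')/e(O')$ over the extensions $O'$ which are soluble for $X$.
\end{lemma}

\begin{proof}
\textbf{Step 1: every soluble extension satisfies $o(O')\ge c\,e(O')$.}
After an unramified extension, we may assume that $X_\eta(k')\neq\emptyset$. Let $\mathcal X$ be the N\'eron model of $X_\eta\otimes k'$, and write $c=a/b$ with $b>0$. By the definition of $c$, the tensor $t^{-a}\tau^{\otimes b}$ is regular on $\tX\times_S\Spec\cO_{S,\Gamma}$. By properness, the rational map from $\mathcal X$ to this scheme is defined in codimension one. The pullback of a regular covariant tensor is regular, so Lemma~\ref{lem:neron} gives $b\,o(O')\ge a\,e(O')$.

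\medskip
\textbf{Step 2: equality is attained.}
Choose $D$ over $\Gamma$ with $\ord_D\tau=c\,m_D$. Let $O'$ be obtained by adjoining $t'=t^{1/m_D}$, so that $e(O')=m_D$. At the generic point of $D$, we have $t=ux^{m_D}$, where $u$ is a unit and $x$ is a local equation of $D$. The normalization of $\tX\times_S\Spec O'$ is obtained there by extracting a root of $u$, so it is \'etale over $\tX$ above this point. Hence, if $D'$ is a divisor above $D$, then
\[
\ord_{D'}t'=1\qquad\text{and}\qquad\ord_{D'}\tau=\ord_D\tau.
\]
In particular, a neighbourhood $\mathcal U$ of the generic point of $D'$ is smooth over $O'$. By Hensel's lemma, $O'$ is soluble.

After an unramified extension, we may again form the N\'eron model $\mathcal X$. The N\'eron mapping property extends the inclusion of generic fibres to a morphism $\mathcal U\to\mathcal X$. By Lemma~\ref{lem:neron}, the tensor $(t')^{-o(O')}\tau$ is regular on $\mathcal X$, and hence on $\mathcal U$. Therefore $c\,e(O')=\ord_{D'}\tau\ge o(O')$.
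\end{proof}

\subsection{Global consequences}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
A holomorphic tensor on $X$ remains holomorphic on $\tX$. Conversely, every prime divisor of $X$ dominates either $S$ or a prime divisor of $S$. Hence a nonzero $\tau\in T^m(X_\eta)$ is holomorphic on $X$ if and only if $\Delta(\tau)\ge0$. The same criterion holds on $Y$, and Proposition~\ref{prop:order} gives the first statement.

For the second statement, let $\cL\subset\Omega^p_X$ be a pseudoeffective saturated invertible subsheaf. Since $\Omega^p_X|_{X_\eta}$ is unipotent, there is a nonzero map $\cL|_{X_\eta}\to\cO_{X_\eta}$. It is an isomorphism, because $\cL$ has nonnegative degree on the generic fibre. Thus $\cL$ is the saturated subsheaf $\cL_\tau$ spanned by an alternating tensor $\tau\in T^p(X_\eta)$, which is unique up to $k^*$.

We claim that, for any such nonzero $\tau$, the sheaf $\cL_\tau$ is pseudoeffective if and only if $\Delta(\tau)$ is. The divisor of $\tau$ on $\tX$ is vertical, and it is at least the pullback of the divisor of $\tau$ on $X$. So if $\cL_\tau$ is pseudoeffective, then so is $\Delta(\tau)$, by Lemma~\ref{lem:vertical}. In the other direction, $\divi\tau-f^*\Delta(\tau)$ is effective on $\tX$ up to divisors which are exceptional over $X$, and we conclude by pushing forward to $X$.

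Furthermore, a section of $\cL_\tau^{\otimes j}$ has the form $h\tau^{\otimes j}$ with $h\in k$. The criterion of the first paragraph gives
\[
H^0(X,\cL_\tau^{\otimes j})=\{h\in k^*:\divi h+j\Delta(\tau)\ge0\}\cup\{0\}.
\]
By Proposition~\ref{prop:order}, the assignment $\cL_\tau\mapsto\cL_{\tau^Y}$ is the required bijection.

The third statement follows from the second and Lemma~\ref{lem:mrc}. The fourth follows from the second and the characterization of special manifolds recalled after that lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iitaka}]
Let $\Phi\colon\Db(X)\to\Db(Y)$ be an equivalence, and let $F$ be a general fibre of $f$. Since $K_X|_F\equiv0$, we have $h^0(F,mK_X|_F)\le1$. Hence $F$ lies in a component of a general fibre of the map defined by $|mK_X|$, and it passes through a general point of that component. So $F$ has dimension at most one or has maximal Albanese dimension. As $K_F\equiv0$, it is an abelian variety in both cases. Thus $\Phi$ is of abelian type.
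\end{proof}

\section{Pencils and threefolds}\label{s:three}

We now consider the case in which the base of the fibration is a curve. The fibres may be arbitrary manifolds with numerically trivial canonical bundle.

\begin{proposition}\label{prop:pencil}
In the situation of Proposition~\ref{prop:fibration}, suppose that $S^\circ$ is a curve, and put $n=\dim X=\dim Y$. If $r(X)\ge n-1$ or $r(Y)\ge n-1$, then $r(X)=r(Y)$.
\end{proposition}

\begin{proof}
Let $H$ be as in Proposition~\ref{prop:fibration}(4). If $\deg H\ge0$, then $K_X$ and $K_Y$ are nef, so that $r(X)=r(Y)=n$. Assume from now on that $\deg H<0$. Then $-K_X$ and $-K_Y$ are nef, and both manifolds are uniruled. By symmetry, it suffices to show that $r(Y)=n-1$ implies $r(X)\ge n-1$. Let $\cF$ and $\cG$ be the foliations defined by $f$ and $g$.

\medskip
\textbf{Step 1: $K_\cG\equiv0$.}
By Theorem~\ref{thm:nef}, there is a $\PP^1$-bundle $\varphi\colon Y\to R$ with $K_R\equiv0$. Since $K_Y\equiv g^*H$, no fibre of $\varphi$ is contracted by $g$. Hence every component of a fibre of $g$ is finite over $R$, and so generically \'etale. It follows that the natural map $\varphi^*\omega_R\to\omega_\cG$ does not vanish along a vertical divisor. On a general fibre of $g$, it is a nonzero map between numerically trivial line bundles, so it does not vanish along any other divisor either. It is therefore an isomorphism.

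\medskip
\textbf{Step 2: the degree of $H$.}
By Step 1 and \eqref{eq:KF}, the divisor $\sum(m_D-1)D$ on $Y$ is numerically equivalent to $g^*(H-K_S)$. By Zariski's lemma, it is a combination of whole fibres. Thus all the components of $g^{-1}(s)$ have the same multiplicity $m_s$, and
\begin{equation}\label{eq:degH}
\deg H=\deg K_S+\sum_{s\in S}\Big(1-\frac1{m_s}\Big).
\end{equation}

\textbf{Step 3: $K_\cF\equiv0$.}
Apply Lemma~\ref{lem:index} over the henselization of $\cO_{S,s}$. It shows that $m_s$ is the greatest common divisor of the multiplicities $m_D$ in $f^{-1}(s)$. Equations \eqref{eq:KF} and \eqref{eq:degH} give
\[
K_\cF\equiv-\sum_{s\in S}\ \sum_{D\subset f^{-1}(s)}\Big(\frac{m_D}{m_s}-1\Big)D,
\]
so $-K_\cF$ is numerically equivalent to an effective divisor. On the other hand, the general fibre of $f$ is not uniruled, so $K_\cF$ is pseudoeffective by Theorem~\ref{thm:CP}. Hence $K_\cF\equiv0$.

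\medskip
A smooth fibre of $f$ is a compact leaf in the regular locus of $\cF$. By Theorem~\ref{thm:split}, the sheaf $\cT_\cF$ is a direct summand of $\cT_X$. Consequently, the numerically trivial line bundle $\omega_\cF$ embeds in $\Omega^{n-1}_X$, and Lemma~\ref{lem:mrc} gives $r(X)\ge n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Choose an equivalence and apply Proposition~\ref{prop:fibration}.

\medskip
\textbf{Case 1: $\dim S^\circ\ge2$.} The fibres of $f$ are points or elliptic curves, and Theorem~\ref{thm:abelian} applies.

\medskip
\textbf{Case 2: $\dim S^\circ=1$.} By Proposition~\ref{prop:pencil}, we may assume that $r(X)\le1$ and $r(Y)\le1$. Then $R_X$ is a point or a curve of positive genus, according to whether $h^{1,0}(X)$ vanishes or not, and likewise for $Y$. Since $h^{1,0}(X)=h^{1,0}(Y)$ by \cite{PS11}, we get $r(X)=r(Y)$.

\medskip
\textbf{Case 3: $\dim S^\circ=0$.} Both canonical bundles are numerically trivial, and so $r(X)=r(Y)=3$.
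\end{proof}

\begin{remark}\label{rem:four}
For fourfolds, the same arguments answer Question~\ref{q:main} except in two situations, which we leave open. In the first, $S^\circ$ is a surface and the fibres are K3, Enriques or bielliptic surfaces. In the second, $S^\circ$ is a curve, the anticanonical bundles are nef, and one of the two rational quotients is a surface.
\end{remark}

\end{document}
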